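\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lambda_{\rm c}}
\newcommand{\DP}{D_{\rm P}}
\newcommand{\DC}{D_{\rm C}}
\newcommand{\diam}{\operatorname{diam}}

\title{Sharp phase transition for the Cox--Boolean model with random radii}
\author{Claude}
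\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small{\bf Abstract:} Jahnel, T\'obi\'as and Cali showed that, in the Boolean model on a stabilizing Cox point process, the cluster at the origin has finite moments when the intensity is small. For a class of rapidly stabilizing environments, we prove that these moments are finite at every subcritical intensity. For isotropic planar environments, including the Poisson--Voronoi and Poisson--Delaunay street systems, this holds for moments of every order under the optimal condition on the radii. In dimension $d\ge3$ we need a radius moment of order larger than $3d-2$, which improves the known order $5d-3$ even for the Poisson point process.}
\end{quote}

\section{Introduction and previous work}

Let $X$ be a Cox point process in $\R^d$, $d\ge2$, with random intensity measure $\la\La$. The \emph{directing measure} $\La$ is stationary and $\E[\La([0,1]^d)]=1$. The points $X_i$ receive i.i.d.\ radii $\varrho_i$, distributed as $\varrho$ with law $\nu\neq\delta_0$. The \emph{Boolean model} is the union $\C$ of the closed balls $B_{\varrho_i}(X_i)$, and $C_o$ is its cluster at the origin. Following \cite{JTC}, we consider for $s>0$ the critical intensities
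\begin{align*}
\la_{\rm vp}&=\inf\{\la\colon\P(|C_o|=\infty)>0\},&\la_{\rm v}(s)&=\inf\{\la\colon\E[|C_o|^s]=\infty\},\\
\la_{\rm dp}&=\inf\{\la\colon\P(\diam(C_o)=\infty)>0\},&\la_{\rm d}(s)&=\inf\{\la\colon\E[\diam(C_o)^s]=\infty\},\\
\la_{\rm np}&=\inf\{\la\colon\P(X(C_o)=\infty)>0\},&\la_{\rm n}(s)&=\inf\{\la\colon\E[X(C_o)^s]=\infty\}.
\end{align*}
We write $\lc=\la_{\rm dp}$. The next theorem extends results of \cite{G08,GT} for Poisson point processes. In it, $\phi(\alpha)$ is the probability that a stabilization radius in a box of size $\alpha$ exceeds $\alpha$.

\begin{theorem}[{\cite[Theorem 2.6]{JTC}}]\label{old}
Let $s>0$.
\begin{enumerate}
\item If $\La$ is $\phi$-stabilizing and $\E[\varrho^d]<\infty$, then $\la_{\rm vp},\la_{\rm dp},\la_{\rm np}>0$.
\item If moreover $\E[\varrho^{d+s}]<\infty$ and $\int_0^\infty\alpha^{s-1}\phi(\alpha)\d\alpha<\infty$, then $\la_{\rm v}(s/d),\la_{\rm d}(s)>0$. If also $\int_0^\infty\alpha^{s-1}\P(\La(B_\alpha)\ge c\alpha^d)\d\alpha<\infty$ for some $c$, then $\la_{\rm n}(s/d)>0$.
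\item If $\La$ is ergodic and $\E[\varrho^{d+s}]=\infty$, then $\la_{\rm v}(s/d)=\la_{\rm d}(s)=\la_{\rm n}(s/d)=0$.
\end{enumerate}
\end{theorem}

The proof of Part (2), like its relatives in \cite{G09,JJL}, needs annulus crossings to be unlikely. Let $\pi_\la(n)$ be the probability that $\C$ connects $B_n$ to $\partial B_{2n}$, and let $\widehat\la=\inf\{\la\colon\liminf_n\pi_\la(n)>0\}\le\lc$. The method says nothing about $\la\in(\widehat\la,\lc)$, and the transition is called \emph{sharp} if this interval is empty. The following cases are known.

\begin{theorem}\label{known}
For the Poisson point process, $\widehat\la=\lc$ holds
\begin{enumerate}
\item if $d=2$ and $\E[\varrho^2]<\infty$, see \cite{ATT};
\item if $\E[\varrho^{5d-3}]<\infty$, see \cite{DRT20};
\item for all but countably many of the pure power laws with finite $d$-th moment, see \cite{DT}.
\end{enumerate}
\end{theorem}

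For Cox point processes, the closest result is due to Hirsch, Jahnel and Muirhead \cite{HJM}. They prove sharpness for bounded radii in environments that have finite range, bounded local mass and a uniform connectivity property. In \cite[Section 3.3]{HJM} they ask for extensions to the Poisson--Delaunay tessellation and to unbounded radii. We prove subcritical sharpness for both at once. More recently, \cite{HM} treats sharpness for a lattice model with short-range dependence, and \cite{HJ} shows $0<\lc<\infty$ for the non-stabilizing Poisson line environment.

\section{Setting and main results}

We consider directing measures built from a stationary, independently marked Poisson point process $Y$ of finite intensity.

\begin{defn}[Regularity]\label{reg}
We call $\La$ \emph{regular} if $\La$ and a field of radii $R_x\in[2,\infty]$, $x\in\R^d$, are measurable translation-covariant functions of $Y$ with the following properties.
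\begin{enumerate}
\item If $R_x(Y)\le r$ and $Y'=Y$ on $B_r(x)$, then $R_x(Y')=R_x(Y)$, and $\La(Y')=\La(Y)$ on $B_1(x)$.
\item $\La(B_1(x))\le R_x^p$ for some constant $p\ge2$.
\item $\sup_{x\in B_1}R_x$ has all exponential moments if $d=2$, and is bounded if $d\ge3$.
\item One of the following holds.
\begin{itemize}
\item[(F)] \emph{Holes can be filled.} There are $K<\infty$ and a random measure $\La'\ge\La$, coupled with $\La$, such that $\P(\La'\in\cdot)\le K\P(\La\in\cdot)$, $(\La'-\La)(\R^d)\le K$, and $\La'(\d x)\ge K^{-1}\d x$ on $B_1$.
\item[(S)] \emph{Street system.} We have $d=2$, $\La$ is a constant multiple of the edge-length measure of a locally finite tessellation into convex polygons, and every cell meeting $B_1(x)$ lies in $B_{R_x}(x)$.
\end{itemize}
\end{enumerate}
We call $\La$ \emph{isotropic} if the law of $(\La,R)$ is invariant under rotations.
\end{defn}

\begin{theorem}[Sharpness]\label{main}
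Let $\La$ be regular and assume that, for some $\eps>0$, one of the following holds:
\begin{itemize}
\item[(a)] $d=2$, $\La$ is isotropic and $\E[\varrho^{2+\eps}]<\infty$;
\item[(b)] $d\ge3$, $\La$ is isotropic and $\E[\varrho^{3d-2+\eps}]<\infty$;
\item[(c)] $\E[\exp(\varrho^{1+\eps})]<\infty$.
\end{itemize}
Then we have the following.
\begin{enumerate}
\item $0<\widehat\la=\la_{\rm vp}=\la_{\rm np}=\lc$, and $\pi_\la(n)\to0$ for all $\la<\lc$.
\item If $s>0$ and $\E[\varrho^{d+s}]<\infty$, then $\la_{\rm v}(s/d)=\la_{\rm d}(s)=\la_{\rm n}(s/d)=\lc$.
\item If $\E[e^{\theta\varrho}]<\infty$ for some $\theta>0$, then $\P(\diam(C_o)\ge n)$ decays exponentially in $n$ for all $\la<\lc$.
\end{enumerate}
\end{theorem}

Regular measures are ergodic, being factors of $Y$. Together with Part (3) of Theorem~\ref{old}, this determines all moment thresholds in the plane.

\begin{cor}\label{plane}
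Let $d=2$ and let $\La$ be regular and isotropic. For every $\nu$ and every $s>0$,
\[
\la_{\rm v}(s/2)=\la_{\rm d}(s)=\la_{\rm n}(s/2)=\begin{cases}\lc&\text{if }\E[\varrho^{2+s}]<\infty,\\0&\text{otherwise.}\end{cases}
\]
\end{cor}

Theorem~\ref{main} replaces the positivity in Part (2) of Theorem~\ref{old} by the exact value. For Lebesgue measure and $d\ge3$, it also lowers the order $5d-3$ in Theorem~\ref{known} to $3d-2+\eps$. The value $\lc=\infty$ is allowed.

The stronger conclusion has a price: regularity asks more of $\La$ than $\phi$-stabilization, and polynomially stabilizing environments are not covered. For $d\ge3$, we do not reach radii with only $d+\eps$ moments. We also do not prove the linear lower bound on the percolation probability that \cite{HJM} obtain in their setting.

The proof removes the long-range features of the model one by one, and pays each time with a \emph{sprinkling} of extra balls. This scheme comes from \cite{DGRS,S22}. Comparing pivotal probabilities goes back to \cite{AG}, and sprinkling next to an explored cluster to \cite{GM}. The last step, for a bounded model, is the OSSS argument of \cite{DRT19,HJM}. The main new ingredients are the removal of defects of the environment next to a pivotal ball (Section~\ref{sec-env}), the decoupling of large balls from the environment (Section~\ref{sec-large}), and a crossing estimate that does not need positive association of $\C$ (Lemma~\ref{bridge}).

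\section{Examples}\label{sec-ex}

All measures below are normalized to have unit intensity. Their regularity is verified in Section~\ref{sec-exproof}.

\subsection{Absolutely continuous directing measures}

\begin{example}[Modulated environments]\label{ex1}
Let $d\ge2$ and let $\La$ have density $\la_1$ on $\Xi$ and $\la_2$ off $\Xi$, where $\Xi$ is a Poisson--Boolean model with bounded radii. Then $\La$ is regular and isotropic. One of $\la_1,\la_2$ may vanish, and $\la_1=\la_2$ gives the Poisson point process.
\end{example}

\begin{example}[Shot-noise fields]\label{ex2}
Let $d=2$ and let $\La$ have density $\sum_ik(Y_i-x)$, where $k\ge0$ is bounded, compactly supported, and bounded away from zero on some disc. Then $\La$ is regular, and it is isotropic if $k$ is radial. The density counting the discs of $\Xi$ that cover $x$ is also regular and isotropic.
\end{example}

\subsection{Singular directing measures}

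\begin{example}[Street systems]\label{ex3}
The edge-length measures of the planar Poisson--Voronoi and Poisson--Delaunay tessellations are regular and isotropic. They have neither finite range nor bounded local mass. Here $\lc<\infty$ by \cite{HJC}.
\end{example}

In the plane, these are the stabilizing examples of \cite[Section 3.1]{JTC}, with bounded grains and under the stated mild conditions on the kernel.

\section{Proofs}

We write $Q_t(x)=x+[-t,t]^d$, $Q_t=Q_t(o)$, and $A^{+t}$ for the closed $t$-neighborhood of $A$. Positive constants $c,C$ may change from line to line. They may depend on $\La$, $\nu$ and parameters fixed earlier, but never on the radii $m,n$ introduced next.

\subsection{Pivotal balls and comparison of models}

Given $Y$, let $Z[a,h]$ be the superposition of two independent Poisson processes of balls $B_\rho(x)$. The \emph{Cox balls} have intensity $a(R_x,\rho)\La(\d x)\nu(\d\rho)$, and the \emph{Poisson balls} have intensity $h(\rho)\d x\,\nu(\d\rho)$. All weights are bounded by a constant $\bar\la\ge1$. The Boolean model is $Z[\la,0]$. Since $\E[\varrho^d]<\infty$, the number of balls meeting a bounded set has finite mean.

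Let $n\ge2m\ge2$. Add the \emph{source} $B_m$ and the \emph{target} $\{|y|\ge n\}$ to the union of the balls, and let $\C_1,\C_2$ be the components containing them. Put
\[
f=f_{m,n}=\one\{\C_1=\C_2\},\qquad g(x,\rho)=\one\{\C_1\ne\C_2\text{ and both meet }B_\rho(x)\}.
\]
Thus $g(x,\rho)$ is the increment of $f$ when $B_\rho(x)$ is added. Define the finite quantities
\[
\DC=\E\iint g\,\La(\d x)\nu(\d\rho),\qquad\DP=\E\iint g\,\d x\,\nu(\d\rho),
\]
and write $\DC(J),\DP(J)$ for the parts with $\rho\in J$. Conditionally on $Y$, we use the Poincar\'e inequality $\operatorname{Var}f\le\int\E g\,\d\mu$ for a Poisson process of intensity $\mu$, the Harris inequality, and the Margulis--Russo formula \cite[Chapters 18--20]{LP}. The last one says that the derivative of $\E f$ in the direction $(\dot a,\dot h)$ is $\E\iint g\,(\dot a\La(\d x)+\dot h\,\d x)\nu(\d\rho)$.

We say that $Z$ \emph{crosses} if $\liminf_n\E f_{n,2n}(Z)>0$, and that it \emph{percolates} if $\inf_n\E f_{m,n}(Z)>0$ for some $m$. We write $Z\preceq Z'$ if
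\[
\limsup_{m\to\infty}\sup_{n\ge2m}\big(\E f_{m,n}(Z)-\E f_{m,n}(Z')\big)\le0.
\]
Both properties then pass from $Z$ to $Z'$.

Fix $\la>0$. For $b,w>0$, let $\Gamma(\d x)=\one\{R_x\le b\}\La(\d x)$, let $\kappa\le1$ be its intensity, and set
\[
a_b=\la\one\{R\le b\},\qquad a_{b,w}=a_b\one\{\rho\le w\},\qquad h_w=\la\kappa\one\{\rho>w\}.
\]
The following statements hold under the assumptions of Theorem~\ref{main}.

\begin{prop}\label{A}
\begin{enumerate}
\item For every $\delta>0$ there is $b$ with $Z[\la,0]\preceq Z[a_b,2\delta]$.
\item There is $C=C(\la)$ with $Z[\la,\delta]\preceq Z[\la+C\delta,0]$ for all $\delta\le1/C$.
\end{enumerate}
\end{prop}

\begin{prop}\label{B}
For all $\delta,b>0$ there is $w$ such that
\[
Z[a_b,2\delta]\preceq Z[a_{b,w},h_w+3\delta]\quad\text{and}\quad Z[a_{b,w},h_w+5\delta]\preceq Z[a_b,6\delta].
\]
\end{prop}

\begin{prop}\label{C}
If $Z[a_{b,w},h_w+3\delta]$ crosses, then $Z[a_{b,w},h_w+5\delta]$ percolates.
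\end{prop}

\begin{cor}\label{key}
If $Z[\la,0]$ crosses, then $\lc\le\la$.
\end{cor}

\begin{proof}
Let $\delta$ be small, and choose $b$ and then $w$. The three propositions show that $Z[a_b,6\delta]$ percolates. Hence so do $Z[\la,6\delta]$ and $Z[\la+6C\delta,0]$. Let $\delta\downarrow0$.
\end{proof}

We will repeatedly use two elementary lemmas.

\begin{lemma}\label{link}
Condition on $Y$, and let $\mu$ be the intensity of one of the two kinds of balls. Let $A_1,\dots,A_k$ be sets of balls with $\mu(A_i)\ge q$, where $q\in(0,1]$, whose union $A$ has finite measure. Let $F$ be an increasing event. Suppose that $f=1$ whenever $F$ occurs and each $A_i$ contains a ball of this kind. Then
\[
\P(F,f=0\mid Y)\le2(2/q)^k\int_A\E[g\mid Y]\,\d\mu.
\]
\end{lemma}

\begin{proof}
Condition also on all balls except those of this kind in $A$, and let $\varphi$ be the conditional mean of $f$. By the Harris inequality, $F$ has conditional probability at most $(2/q)^k\varphi$. So $F\cap\{f=0\}$ has conditional probability at most $(2/q)^k\min(\varphi,1-\varphi)\le2(2/q)^k\varphi(1-\varphi)$. Apply the Poincar\'e inequality.
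\end{proof}

Fix $0<r_0\le r_1$ with $\nu([r_0,r_1])>0$, and let $\eps_0=\min(r_0,1)/2$. A ball with radius in $[r_0,r_1]$ is called \emph{small}. A small ball centered in $B_{\eps_0}(y)$ covers $B_{\eps_0}(y)$. Put $J_\rho=[0.97\rho,1.03\rho]$ and
\[
W(w)=\int_{\rho>w}\nu(J_\rho)\int\E g(x,1.06\rho)\,\d x\,\nu(\d\rho).
\]

\begin{lemma}\label{two}
Let $\delta>0$ and $v,w\ge1$.
\begin{enumerate}
\item If $h\ge\delta$ on $[r_0,r_1]$, then $\int\E g(x,v)\,\d x\le e^{Cv}\DP([r_0,r_1])$.
\item If $h\ge\delta$ everywhere, then $W(w)\le Cw^{-d}\DP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cover $B_v(x)$ by $Cv^d$ balls of radius $\eps_0$. For a pair of them, let $F$ be the event that $\C_1$ meets the first and $\C_2$ the second. Join the pair by a straight chain of at most $Cv$ balls of radius $\eps_0$, and apply Lemma~\ref{link} to the small Poisson balls centered in these. Sum over the pairs and integrate over $x$.

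(2) Split $B_{1.06\rho}(x)$ into $C$ pieces of diameter at most $\rho/10$. For each piece, take a point $y$ at distance $0.55\rho$ from $x$ on a ray from $x$ that meets the piece. Every ball with center in $B_{\rho/5}(y)$ and radius in $J_\rho$ contains both $x$ and the piece. Apply Lemma~\ref{link} to each pair of pieces, with $k=2$ and $q=c\nu(J_\rho)\rho^d\le1$. Integration over $x$ gives
\[
\nu(J_\rho)^2\rho^{2d}\int\E g(x,1.06\rho)\,\d x\le C\rho^d\DP(J_\rho).
\]
It remains to note that, for every $\rho'$,
\begin{equation}\label{four}
\int\frac{\one\{\rho'\in J_\rho\}}{\nu(J_\rho)}\,\nu(\d\rho)\le4.
\end{equation}
Indeed, the range of integration splits into four intervals $I$ such that $I\subset J_\rho$ for all $\rho\in I$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We deduce the theorem from Corollary~\ref{key}, using the renormalization of \cite{G08,JTC}. Call $\max(\rho,R_x)$ the \emph{size} of the Cox ball $B_\rho(x)$. The balls of size at most $n$ with centers in $A$ depend on $Y$ only through $Y\cap A^{+n}$.

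\begin{proof}[Proof of Part (1)]
For $n\ge1$, the mean number of balls of size larger than $n$ that meet $B_{300n}$ is at most
\[
\psi(n)=C\la\Big(\int_{\rho>n}\rho^d\nu(\d\rho)+e^{-n}\Big).
\]
Suppose there is no such ball. A crossing at scale $100n$ then contains two crossings at scale $n$, centered in fixed finite nets of the spheres of radii $110n$ and $190n$, and made of balls of size at most $n$. Such crossings are independent. Hence
\begin{equation}\label{ren}
\pi_\la(100n)\le C\pi_\la(n)^2+\psi(n).
\end{equation}
A covering argument also gives $\pi_\la(n')\le C\pi_\la(n)$ for $5n\le n'\le500n$.

Consequently $\pi_\la\to0$ as soon as there is $n$ with $C\pi_\la(n)\le1/2$ and $C\psi(n)\le1/4$, where $C$ is the constant in \eqref{ren}. This holds with $n=1$ for small $\la$. It also holds whenever $Z[\la,0]$ does not cross, and so, by Corollary~\ref{key}, for every $\la<\lc$. Thus $0<\widehat\la=\lc$.

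A bounded cluster has finite volume and finitely many points, and an unbounded one has infinitely many points. An unbounded cluster also has infinite volume. Otherwise, let every unit lattice cube that meets such a cluster send mass one, in equal shares, to the finitely many cubes in which the cluster has maximal volume. The mass sent by a cube has finite mean, whereas the mass received is infinite with positive probability. This contradicts stationarity.
\end{proof}

\begin{proof}[Proof of Part (2)]
For $\la>\lc$ all three moments are infinite. Let $\la<\lc$. For large $n$, \eqref{ren} gives $\pi_\la(100n)\le\frac12100^{-s}\pi_\la(n)+\psi(n)$. Since $\int_1^\infty n^{s-1}\psi(n)\d n<\infty$, integration over bounded intervals yields $\int_1^\infty n^{s-1}\pi_\la(n)\d n<\infty$. As $\P(C_o\not\subset B_{2n})\le\pi_\la(n)$, this settles the diameter and the volume.

For the number of points, it now suffices that $\P(X(B_n)>Cn^d)$ decays faster than any power. By Poisson concentration, it is enough to show this for $\La(B_n)$. If $d\ge3$, then $\La(B_n)\le Cn^d$. If $d=2$, then $\La(B_n)\le\sum_{z\in\Z^2\cap Q_{n+1}}R_z^p$. With superpolynomially high probability all these $R_z$ are at most $n^{1/(4p+8)}$, and we bound the truncated sum by Hoeffding's inequality on sublattices of spacing $3n^{1/(4p+8)}$.
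\end{proof}

\begin{proof}[Proof of Part (3)]
Let $L$ be large and $x\in L\Z^d$. Let $H(x,1)$ be the event that balls of size at most $L$ connect $B_{dL}(x)$ to $\partial B_{2dL}(x)$. For $k\ge2$, let $H(x,k)$ be the event that a ball centered in $Q_{L/2}(x)$ has size in $((k-1)L,kL]$. The event $H(x,k)$ depends only on $Y$ and the Cox points in the interior $B(x,k)$ of $B_{5dkL}(x)$. By Part (1) and the tail assumptions,
\[
\eta=\sum_kk^{2d}e^k\P(H(o,k))\to0\qquad\text{as }L\to\infty.
\]

A path in $\C$ from $o$ to distance $n>4dL$ is covered by those $B(x,k)$ for which $H(x,k)$ occurs. By Vitali's lemma, there are disjoint such balls $B(x_i,k_i)$, $i\le j$, whose threefold dilations form a chain that starts at $o$ and has $\sum_i30dk_iL\ge n$. Their events are independent. Given $x_i$ and the $k$'s, there are at most $Ck_i^dk_{i+1}^d$ choices for $x_{i+1}$. So the path exists with probability at most $e^{-n/(30dL)}\sum_{j\ge1}(C\eta)^j$.
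\end{proof}

\subsection{Proof of Proposition~\ref{A}: defects of the environment}\label{sec-env}

By the Margulis--Russo formula along the segment between the two models, Part (2) follows from
\begin{equation}\label{PC}
\DP\le C\DC+o(1)\qquad\text{as }m\to\infty,
\end{equation}
uniformly in $n$ and in the models $Z[\la',\delta']$ with $\la\le\la'\le\la+1$ and $0\le\delta'\le1$.

Under (F) this is quick. Translate the coupling to $z$. The model on $\La'$ coincides with the model on $\La$ with conditional probability at least $e^{-\la'K}$. Therefore
\[
\E\int_{B_1(z)}g(x,\rho)\La(\d x)\ge K^{-2}e^{-\la'K}\int_{B_1(z)}\E g(x,\rho)\,\d x,
\]
and we integrate over $z$ and $\rho$. If $d\ge3$, then (F) holds and Part (1) is trivial. So let $d=2$ for the rest of this subsection.

\subsubsection{Good scales}
Let $\|\cdot\|$ be the maximum norm. For $z\in\Z^2$, put $S_z=2+\lceil\sup_{x\in B_1(z)}R_x\rceil$. The event $\{S_z\le k\}$ is determined by $Y\cap B_{k-1}(z)$. On this event, so are $\La$ and $R$ on the unit square centered at $z$, which has mass at most $S_z^p$.

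Let $\P^x$ be the Palm law of $Y$ with respect to $\La$. It satisfies $\E\int H(x,Y)\La(\d x)=\int\E^x[H(x,Y)]\d x$. Under $\P^x$, the balls are sampled from $Y$ by the same rule as before. For $\P'\in\{\P,\P^o\}$ we have two facts.
\begin{itemize}
\item[(P1)] For $s\le t$, under $\P'(\cdot\mid R_o\le s)$, the process $Y\setminus Q_t$ has its original law and is independent of $Y\cap Q_t$.
\item[(P2)] $\sup_z\E'[e^{\theta S_z}]<\infty$ for all $\theta$.
\end{itemize}
For $\P^o$, the second fact follows from the Cauchy--Schwarz inequality. For the first, write $\P^o$ as an average over $x\in B_\eta$. On $\{R_x\le s\}$, both $\La(\d x)$ and $Y\cap Q_t(x)$ are determined by $Y\cap Q_{t+\eta}$, which is independent of $Y\setminus Q_{t+2\eta}(x)$. Now let $\eta\downarrow0$.

For an integer $t$, call $z$ \emph{inner} if $S_z<t-\|z\|$, \emph{outer} if $S_z<\|z\|-t$, and \emph{mixed} otherwise. Whether $z$ is outer, and if so the environment on its square, is determined by $Y\setminus Q_t$. The same holds for inner sites and $Y\cap Q_t$. With a large constant $K$, define the following events.
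\begin{itemize}
\item $N_t$: all $z$ with $t/2\le\|z\|\le2t$ have $S_z\le t/8$, and the sum of $S_z^p$ over the mixed ones among them is at most $Kt$.
\item $N_t^*=\{\P(N_t\mid Y\setminus Q_t)\ge1/2\}$.
\item $O_t$: all $z$ with $\|z\|>2t$ have $S_z\le\|z\|/16$.
\end{itemize}
The event $N_t$ is determined by $Y\cap(Q_{3t}\setminus Q_{t/4})$, and $N_t^*\cap O_t$ by $Y\setminus Q_t$.

A power of two $u$ is \emph{good} if $S_z\le u/8$ for all $\|z\|\le8u$, if $N_t$ holds for some $t\in[u,2u]$, and if $N_t^*$ holds for some $t\in[u,2u]$. Otherwise it is \emph{bad}. This is determined by $Y\cap Q_{9u}$.

\begin{lemma}\label{rare}
If $K$ is large, then $\P'(u\text{ is bad})$ decays faster than any exponential in $u$.
\end{lemma}

\begin{proof}
The first requirement is handled by (P2). The other two depend only on $Y\setminus Q_{u/4}$, so by (P1) and (P2) we may assume $\P'=\P$.

We consider two families $(Y^t)_{u\le t\le2u}$. In the first, $Y^t=Y$. In the second, $Y^t$ is $Y$ with $Y\cap Q_t$ resampled, independently for different $t$. If all $N_t^*$ fail, then in the second family all events $N_t(Y^t)$ fail with conditional probability at least $2^{-u-1}$. So it suffices to show, for both families, that it is superexponentially unlikely that all $N_t(Y^t)$ fail.

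Write $S_z^t=S_z(Y^t)$ and $v=u^{1/(4p+8)}$, and let $z$ range over $Q_{4u}$. By (P2), we may discard the event that some $S_z^t$ exceeds $u/8$. Call $t$ \emph{hit} if some $z$ has $S_z^t>v$ and $S_z^t\ge|\|z\|-t|$.

Suppose that at least $u/2$ values of $t$ are hit. Apply Vitali's lemma to the intervals $[\|z\|-S_z^t,\|z\|+S_z^t]$. We obtain events $\{S_{z_i}^{t_i}=k_i\}$ with $k_i>v$ and $\sum_ik_i\ge u/14$, for which the balls $B_{k_i-1}(z_i)$ are disjoint. Such events are independent. Summing over all such collections bounds the probability, for every $\theta$ and large $u$, by
\[
e^{-\theta u/14}\exp\big(Cu^3\E[e^{\theta S_o};S_o>v]\big)\le2e^{-\theta u/14}.
\]

If fewer values are hit and all $N_t(Y^t)$ fail, then
\[
\sum_z\sum_t(S_z^t)^p\,\one\{|\|z\|-t|\le S_z^t\le v\}>Ku^2/2.
\]
The left side has mean at most $Cu^2$. The inner sum is at most $3v^{p+1}$ and depends only on the randomness in $B_v(z)$. For large $K$, Hoeffding's inequality on $Cv^2$ sublattices bounds the probability by $Cv^2\exp(-cu^2/v^{2p+4})=Cv^2\exp(-cu^{3/2})$.
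\end{proof}

\subsubsection{Isolating the interior of a box}
For $Z=Z[a,h]$, let $Z^t$ consist of the Cox balls centered in squares of outer sites and the Poisson balls centered outside $Q_t$. The other balls of $Z$ are called \emph{removed}. Given $Y\setminus Q_t$, the configuration $Z^t$ is independent of $Y\cap Q_t$.

\begin{lemma}\label{shield}
Let $\Phi\ge0$ be a function of $Y\setminus Q_t$ and of the sets $\C_1,\C_2$. For large $t$ and $\P'\in\{\P,\P^o\}$,
\[
\E[\Phi(Z^t);N_t^*\cap O_t]\le e^{Ct}\,\E'[\Phi(Z)].
\]
\end{lemma}

\begin{proof}
Let $H$ be the union of the source, the target and the balls of $Z^t$, and let $\Sigma=\partial Q_t\cup(\partial H\cap Q_t)$. We first show that $\Sigma$ can be covered by $Ct$ unit discs.

The source and the target contribute two circles. Every ball of $Z^t$ has its center beyond the line through one side of $Q_t$. Fix a side. Above its line, the union of the corresponding balls meeting $Q_t$ is the region under the graph of a function $\varphi$, which is a maximum of $0$ and finitely many circular arcs. Each positive local maximum of $\varphi$ is the top of one of the circles, and its height is at most the radius. Hence, from such a maximum, $\varphi$ drops by at most the horizontal distance travelled. Along the side, at most two monotone pieces do not end in such a maximum. So $\min(\varphi,2t)$ has total variation at most $6t$ there, and the claim follows.

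Call a removed ball \emph{dangerous} if it meets $\Sigma$ or is a Cox ball centered in the square of a mixed site. Any other removed ball lies in $Q_t$ and is either contained in $H$ or disjoint from $H$. If there is no dangerous ball, then $Z$ and $Z^t$ therefore have the same sets $\C_1,\C_2$.

Work under $\P'(\cdot\mid R_o\le t/8)$; the conditioning event has probability at least $1/2$. By (P1), the pair $(Y\setminus Q_t,Z^t)$ has the same law as under $\P$. Condition on this pair, and assume $N_t^*\cap O_t$. By (P1) for $Q_{t/4}$, the event $N_t$ has conditional probability at least $1/2$. By (P2), with conditional probability at least $7/8$ all $\|z\|<t/2$ have $S_z\le t/8$. On these two events, the mixed squares have total mass at most $Kt$.

The remaining dangerous balls have total intensity at most
\[
\bar\la\sum_z\big(1+S_z^p\one\{z\text{ inner}\}\big)\,\nu\big([\operatorname{dist}(z,\Sigma)-1,\infty)\big).
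\]
By (P2) and the covering of $\Sigma$, this has conditional mean at most $Ct\,\E[(3+\varrho)^2]$. So it is at most $Ct$ with conditional probability at least $7/8$. Altogether, with conditional probability at least $1/4$ the dangerous balls have total intensity at most $Ct$. They are then absent with probability at least $e^{-Ct}$.
\end{proof}

All these notions can be centered at any $x\in\R^2$, using the lattice $x+\Z^2$, and we do so under integrals over $x$. Fix a large power of two $u_0$. Let $U$ be the largest bad scale exceeding $u_0$, or $u_0$ if there is none. It is finite by Lemma~\ref{rare}. On $\{U=u\}$,
\begin{equation}\label{cone}
S_z\le\max(u/4,\|z\|/32)\qquad\text{for all }z.
\end{equation}
In particular $R_x\le U$. Let $G_u$ be the event that $N_{t'}$ holds for some $t'\in[2^{13}u,2^{14}u]$. Let $M_\rho$ be the event that $S_z\le\|z\|/16$ for all $\|z\|\ge\rho/10$. Put
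\begin{align*}
I_u&=\int\E[g(x,2^{12}u);G_u]\,\d x,\\
W'&=\int_{\rho>1000}\nu(J_\rho)\int\E[g(x,1.06\rho);M_\rho]\,\d x\,\nu(\d\rho).
\end{align*}

\begin{lemma}\label{defect}
There are numbers $\beta_u$, depending only on $\La,\nu,\bar\la$ and decaying faster than any exponential, such that for $\P'\in\{\P,\P^x\}$ and $D\in\{\DP,\DC\}$,
\[
\iint\E'[g(x,\rho);U=u]\,\d x\,\nu(\d\rho)\le\beta_u(D+I_u+W').
\]
\end{lemma}

\begin{proof}
On $\{U=u\}$, the event $G_u$ holds, and $N_t^*\cap O_t$ holds for some $t\in[16u,32u]$. The removed balls are centered within distance $3t$ of $x$. By \eqref{cone}, their centers have total intensity at most $Ct^{p+2}$. Write $g^t$ for $g$ evaluated in $Z^t$.

Suppose $g(x,\rho)=1$. Then no removed ball contains $B_\rho(x)$, so all of them have radius less than $\rho+3t$. They lie in $B_{\rho+6t}(x)$, and hence $g^t(x,\rho+6t)=1$. There are three cases.
\begin{itemize}
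\item If $\rho\le100t$, then $g^t(x,2^{12}u)=1$.
\item If $\rho>100t$ and all removed balls lie in $B_\rho(x)$, then $g^t(x,\rho)=1$.
\item Otherwise $M_\rho$ holds, $g^t(x,1.06\rho)=1$, and some removed ball has radius in $J_\rho$. Given $Y$ and $Z^t$, the last event has probability at most $Ct^{p+2}\nu(J_\rho)$.
\end{itemize}
The events $N_t^*$, $O_t$, $G_u$ and, for $\rho>100t$, $M_\rho$ are determined by $Y\setminus Q_t(x)$. For $u>u_0$, the event $\{U=u\}$ is contained in $\{u\text{ is bad},R_x\le u\}$, which is determined by $Y\cap Q_{9u}(x)$. For $u=u_0$ we use $\{R_x\le u_0\}$ instead. By (P1), we can factor out the probability of this event and take the remaining expectation under $\P$.

Now Lemma~\ref{shield} replaces $g^t$ by $g$ at the cost $e^{Ct}$. In the first and third case we apply it with $\P$. In the second case we apply it with $\P$ if $D=\DP$, and with $\P^x$ if $D=\DC$. Sum over $t$, integrate, and use Lemma~\ref{rare}.
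\end{proof}

\begin{proof}[Proof of Proposition~\ref{A}]
(1) Consider the models $Z[\la(1-\tau\one\{R>b\}),\delta(1+\tau)]$ for $\tau\in[0,1]$. Lemma~\ref{two} gives $I_u+W'\le e^{Cu}\DP$. Since $R_x\le U$, Lemma~\ref{defect} with $\P'=\P^x$ yields
\[
\frac{\d}{\d\tau}\E f\ge\Big(\delta-\la\sum_{u>b}\beta_ue^{Cu}\Big)\DP.
\]
This is nonnegative for large $b$.

(2) It remains to prove \eqref{PC} under (S). By Lemma~\ref{defect}, $\DP\le\sum_u\beta_u(\DC+I_u+W')$. The edge set is connected and unbounded, so a disc of radius $r$ centered on it has mass at least $cr$.

On $M_\rho$, the edge set comes within distance $\rho/10$ of each point $y$ from the proof of Lemma~\ref{two}(2). Hence $\La(B_{\rho/5}(y))\ge c\rho$. Repeating that proof with Cox balls and $q=c\nu(J_\rho)\rho$ gives
\[
\nu(J_\rho)^2\rho^2\int\E[g(x,1.06\rho);M_\rho]\,\d x\le C\rho^2\DC(J_\rho).
\]
By \eqref{four}, $W'\le C\DC$.

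To bound $I_u$, assume $N_{t'}$ with $t'\in[2^{13}u,2^{14}u]$. Let $\Sigma'$ be the union of the boundaries of the cells that meet $\partial Q_{t'}(x)$. This set is connected. The cells lie in the discs $B_{S_z}(z)$ around the mixed sites counted in $N_{t'}$, and so strictly between $\partial Q_{t'/2}(x)$ and $\partial Q_{2t'}(x)$. As $p\ge2$, we can cover $\Sigma'$ by $Cu$ discs of radius $\eps_0$ centered on $\Sigma'$.

Suppose $g(x,2^{12}u)=1$ and $B_m\not\subset Q_{2^{15}u}(x)$. Then $\C_1$ and $\C_2$ both meet $Q_{t'/2}(x)$ and leave $Q_{2t'}(x)$, so both meet $\Sigma'$. Apply Lemma~\ref{link} to this event and to the small Cox balls centered in the covering discs. Summing over $t'$ and integrating over $x$ gives
\[
I_u\le e^{Cu}\DC+Cu^2\one\{m\le2^{15}u\}.
\]
This proves \eqref{PC}.
\end{proof}

\subsection{Proof of Proposition~\ref{B}: decoupling the large balls}\label{sec-large}

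The measure $\Gamma$ has bounded mass on unit cubes, and its restriction to a set $A$ is determined by $Y\cap A^{+b}$. Consider any model $Z=Z[a,h]$ with $a\le a_b$ and $h\ge\delta$. Put
\[
\Delta(w)=\int_{\rho>w}\E\int g(x,\rho)\big(\Gamma(\d x)-\kappa\,\d x\big)\nu(\d\rho).
\]
We claim that
\begin{equation}\label{Delta}
|\Delta(w)|\le\eta(w)\DP,\qquad\text{where }\eta(w)\to0\text{ uniformly in the model.}
\end{equation}
This proves the proposition. Indeed, along the segment between either pair of models, the derivative of $\E f$ is $\delta\DP\mp\la\Delta(w)$.

Fix $z\in\R^d$, and let $Q=Q_{1/2}(z)$ and $Q'=Q_{2b+1}(z)$. Resample $Y$ in $Q_{b+1}(z)$ to obtain $\tilde\Gamma$. Let $Z^\circ$ be $Z$ without the Cox balls centered in $Q'$. Complete $Z^\circ$ by Cox balls centered in $Q'$, directed by $\tilde\Gamma$, to a copy $\tilde Z$ of $Z$. The restriction of $\tilde\Gamma$ to $Q$ is independent of $Z$, so
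\[
\E\int_Qg(x,\rho)\big(\Gamma(\d x)-\kappa\,\d x\big)=\E\int_Q\big(g(x,\rho;\tilde Z)-g(x,\rho;Z)\big)\tilde\Gamma(\d x).
\]
As $\tilde\Gamma(Q)\le C$, this is at most $C\P(E)$ in absolute value, where $E$ is the event that $g(x,\rho;Z)\neq g(x,\rho;Z^\circ)$ for some $x\in Q$.

Given $Y$ and $Z^\circ$, we have $Z=Z^\circ$ with probability at least $c$. Hence, by the conditional Poincar\'e inequality,
\[
\P(f(Z)\ne f(Z^\circ))\le C\,\E\int_{Q'}\int g(x,\rho')\,\nu(\d\rho')\Gamma(\d x).
\]
Let $\rho\ge100\diam(Q')$, and suppose that $E$ occurs while $f(Z)=f(Z^\circ)$. Then $f(Z)=0$, no ball of $Z\setminus Z^\circ$ contains $B_\rho(x)$, and one of them is not contained in $B_\rho(x)$. That ball has radius in $J_\rho$, and $g(z,1.06\rho;Z^\circ)=1$. This has probability at most
\[
C\nu(J_\rho)\,\E g(z,1.06\rho;Z^\circ)\le C\nu(J_\rho)\,\E g(z,1.06\rho;Z).
\]
Write $D_\Gamma=\E\iint g\,\Gamma(\d x)\nu(\d\rho)$. Integrating over $z$ and $\rho$ and using Lemma~\ref{two}(2), we get for large $w$
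\begin{equation}\label{Delta2}
|\Delta(w)|\le C\nu((w,\infty))D_\Gamma+Cw^{-d}\DP.
\end{equation}
Fix a large $w_0$ with $C\nu((w_0,\infty))\le1/2$. By Lemma~\ref{two}(1), the radii $\rho\le w_0$ contribute at most $C\int\E g(z,w_0+\sqrt d)\d z\le C\DP$ to $D_\Gamma$. Thus $D_\Gamma\le C\DP+|\Delta(w_0)|\le C\DP+D_\Gamma/2$. So $D_\Gamma\le C\DP$, and \eqref{Delta2} gives \eqref{Delta}.\qed

\subsection{Proof of Proposition~\ref{C}: truncating the radii}

Let $V$ be the process of Cox balls of $Z[a_{b,w},\cdot\,]$. Attach to each unit lattice cube a \emph{cube variable}. It consists of the part of $Y$ in the cube and an independent uniform variable that generates the Cox balls centered there. There is $\ell\ge w+1$ with the following property. For any set $A$, the balls of $V$ meeting $A$ are determined by the cube variables within distance $\ell$ of $A$, and the balls at distance more than $2\ell$ from $A$ are determined by the other cube variables. Put $\ell'=4\ell+1+r_1$.

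\subsubsection{Gluing}
A \emph{chain in $D$} is a finite sequence of balls contained in $D$ in which consecutive balls intersect. It is a \emph{bridge} between two sets if it is nonempty, starts within distance $1$ of the first set and ends within distance $1$ of the second.

Let $r\ge\max(w,r_1)$. Let $Z=V\cup\Pi$ and $Z'=V'\cup\Pi'$, where $V'$ is a copy of $V$, and $\Pi,\Pi'$ are independent Poisson processes of balls. Assume that their densities with respect to $\d x\,\nu(\d\rho)$, which may depend on $x$, satisfy $h'\le h$ and $h'\le\bar\la\one\{\rho\le r\}$. Let $D$ be bounded and $(D')^{+\ell'}\subset D$. For closed sets $A_1,A_2$, let $\K_i$ be the union of $A_i$ and all balls of $Z$ joined to $A_i$ by a chain in $D$.

\begin{lemma}\label{glue}
Let $\epsilon\le1/2$, and let $\Pi^+$ be an independent Poisson process with density $\epsilon\one\{x\in(D')^{+\ell'},\rho\le r\}$. On $\{\K_1\cap\K_2=\emptyset\}$,
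\[
\P(Z\cup\Pi^+\text{ joins }A_1\text{ to }A_2\text{ in }D\mid\K_1,\K_2)\ge\epsilon^{C}\,\P(Z'\text{ has a bridge in }D'\text{ between }\K_1\text{ and }\K_2).
\]
On the right side, $\K_1,\K_2$ are treated as deterministic sets. The constant $C$ does not depend on $r$ or on the sets.
\end{lemma}

\begin{proof}
Explore $\K=\K_1\cup\K_2$ generation by generation. In each step, reveal the cube variables within distance $\ell$ of the current set and the balls of $\Pi$ in $D$ that meet it. The unrevealed variables and balls keep their original law. Hence we can construct $Z'$, independently of what was revealed, so that $Z$ contains every ball of $V'$ at distance more than $2\ell$ from $\K$ and every ball of $\Pi'$ disjoint from $\K$.

The balls of $\Pi'$ in $D'$ that meet $\K$ are conditionally independent of $Z$. We may thus build $\Pi^+$ from a thinning of these balls, with retention probability $\epsilon/(2\bar\la)$, and an independent Poisson process of density at least $\epsilon/2$.

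If $Z'$ has a bridge, take a shortest chain in $D'$ from $\K_1^{+2\ell}$ to $\K_2^{+2\ell}$. All its balls except the first and the last avoid $\K^{+2\ell}$, so they belong to $Z$. An end ball from $\Pi'$ belongs to $Z\cup\Pi^+$ with conditional probability at least $\epsilon/(2\bar\la)$. Choose points $y_i\in\K_i^{+2\ell}$ in the two end balls. With probability at least $\epsilon^C$, small balls of the independent part of $\Pi^+$ cover $B_{4\ell}(y_1)$ and $B_{4\ell}(y_2)$. These two sets meet $\K_1$ and $\K_2$, respectively, and they contain any end ball that comes from $V'$. So $A_1$ is joined to $A_2$.
\end{proof}

\subsubsection{Bridges}
From now on, assume that $Z[a_{b,w},h_w+3\delta]$ crosses. For $r=2^j$ and $C_0=2+\sqrt d$, put
\[
Z^{(r)}=Z[a_{b,w},(h_w+3\delta)\one\{\rho\le r\}],\qquad Z'_j=Z[a_{b,w},(h_w+3\delta+j^{-2})\one\{\rho\le r\}].
\]

\begin{lemma}\label{bridge}
Let $\La$ be isotropic, $j$ large and $m\ge Cr$. Let $\C_1,\C_2$ be any realization with $g(x,C_0r)=1$. Then $Z'_j$ has a bridge in $B_{Cr}(x)$ between these sets with probability at least $j^{-C}$ if $d=2$, and at least $cr^{-2(d-1)}$ if $d\ge3$.
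\end{lemma}

For the Poisson point process, the exponent $2(d-1)$ appears in \cite{DRT20}, where the Harris inequality is used.

\begin{proof}
Let $H$ be a fixed multiple of $r$. With probability tending to one, no ball of radius larger than $r$ meets $B_{2H}$. So, with probability at least $c$, the balls of $Z^{(r)}$ cover a curve $\gamma\subset B_{2H}$ from $B_H$ to $\partial B_{2H}$. Let $T=\tau+\Theta(\cdot)$ be an independent rigid motion, where $\tau$ is uniform in $B_{3H}(y)$ and $\Theta$ is a uniform rotation. Since $TZ^{(r)}$ has the law of $Z^{(r)}$, it suffices to bound hitting probabilities of $T\gamma\subset B_{5H}(y)$ for each fixed $\gamma$. Let $\gamma_0$ be the starting point of $\gamma$.

\emph{Case $d\ge3$.} Take $H=4C_0r$, and points $y\in\C_1$ and $y'\in\C_2$ in $B_{C_0r}(x)$. For integers $0\le k\le H/2$, choose $\gamma_k,\gamma_k'\in\gamma$ with $|\gamma_k-\gamma_0|=2k$ and $|\gamma_k'-\gamma_k|=|y'-y|$. The events
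\[
\{|T\gamma_k-y|\le1/2\}\cap\{|\Theta(\gamma'_k-\gamma_k)-(y'-y)|\le1/2\}
\]
are disjoint, and each has probability at least $cH^{-d}H^{-(d-1)}$. Each of them produces a bridge.

\emph{Case $d=2$, Step 1: extending a curve.} Let $\alpha\subset B_r(y)$ be a curve from $y$ to $\partial B_r(y)$, and let $6r\le|y'-y|\le14r$. We claim that, with probability at least $c$, $Z^{(r)}$ has a chain in $B_{102r}(y)$ from $\alpha$ to $B_{3r}(y')$.

We use a covering argument as in \cite{BJJ}. If plane curves $\alpha,\beta$ have independent chords $u,v$ (the differences of their endpoints), then the set $\alpha-\beta$ has area at least $|\det(u,v)|$. Indeed, $\alpha+\Z u$ and any translate of $\beta+\Z v$ stay within bounded distance of two non-parallel lines, and so they intersect. Hence the translates of $\alpha-\beta$ by $\Z u+\Z v$ cover the plane.

Take $H=20r$. Let $\beta$ be the part of $\gamma$ up to its first visit to $\partial B_r(\gamma_0)$, and choose $\gamma'\in\gamma$ with $|\gamma'-\gamma_0|=|y'-y|$. With probability at least $c$, the rotation satisfies both $|\Theta(\gamma'-\gamma_0)-(y'-y)|\le r$ and $|\det(u,\Theta v)|\ge r^2/100$. Given such a rotation, $T\beta$ meets $\alpha$ with probability at least $c$. In that case $|T\gamma_0-y|\le2r$, and so $T\gamma'\in B_{3r}(y')$. This proves the claim.

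\emph{Step 2: following a route.} Let $y_0,\dots,y_k$ be points with $|y_{i+1}-y_i|=10r$, and let $D$ be a bounded set containing all $B_{111r}(y_i)$. We claim that $Z'_j$ joins $B_{4r}(y_0)$ to $B_{4r}(y_k)$ in $D$ with probability at least $j^{-C(k)}$.

Add $k$ sprinklings of density $\epsilon=j^{-2}/k$ to $Z^{(r)}$, one at a time. Suppose that $A_1=B_{4r}(y_0)$ is joined to $B_{4r}(y_i)$ in $D$ after $i$ of them. Apply Lemma~\ref{glue} with $A_2=B_{4r}(y_{i+1})$, $D'=B_{110r}(y_i)$ and $Z'=Z^{(r)}$. The set $\K_1$ contains a point $y\in B_{4r}(y_i)$ and a curve $\alpha$ as in Step 1. So after the next sprinkling, $A_1$ is joined to $A_2$ with conditional probability at least $c\epsilon^C$.

\emph{Step 3: choosing the route.} Let $\bar H=Ar$ with a large constant $A$. Pick $y\in\C_1\cap B_{C_0r}(x)$ and $y'\in\C_2$ with $|y-y'|=100\bar H$, and take the first coordinate axis along $y'-y$. As $m\ge Cr$, the set $\C_1$ leaves $Q_{2\bar H}(y)$. It therefore joins the long sides of one of the four $\bar H\times4\bar H$ rectangles that form the annulus between $Q_{\bar H}(y)$ and $Q_{2\bar H}(y)$, and does so within that rectangle. The same holds for $\C_2$ near $y'$.

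For each of the sixteen pairs of rectangles, fix a polygonal corridor, without self-intersections, that runs lengthwise through both and extends beyond them. A curve in the corridor from one end to the other crosses both rectangles lengthwise, and so meets $\C_1$ and $\C_2$. If $A$ is large, the corridor contains a route as in Step 2 between its ends, with $k$ independent of $r$.
\end{proof}

\subsubsection{Removing one scale at a time}
Let $\sigma_j=2\sum_{i\ge j}i^{-2}$ and $Z_j=Z[a_{b,w},(h_w+3\delta+\sigma_j)\one\{\rho\le2^j\}]$.

\begin{lemma}\label{trunc}
The model $Z_j$ crosses for all large $j$.
\end{lemma}

\begin{proof}
Let $f=f_{n,2n}$. We show that
\begin{equation}\label{step}
\E f(Z_{j+1})\le\E f(Z_j)\qquad\text{for }j\text{ large and }n\ge C2^j.
\end{equation}
For the largest $j$ with $n\ge C2^j$, balls of radius larger than $2^j$ meet $B_{2n}$ with probability $o(1)$ as $n\to\infty$. So the lemma follows by iterating \eqref{step}.

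Let $r=2^j$. First raise the density of Poisson balls of radius at most $r$ in $Z_{j+1}$ by $j^{-2}$. Then tile $\R^d$ by cubes of side $r$, and go through the finitely many cubes within distance $2r$ of $B_{2n}$. For the cube with center $x$, do two things:
\begin{itemize}
\item remove the Poisson balls centered in the cube with radius in $(r,2r]$, and call the result $Z^-$;
\item raise the density of Poisson balls with radius at most $r$ and center in $B_{Cr}(x)$ by $\epsilon=cj^{-2}$.
\end{itemize}
For small $c$, the second operation adds at most $j^{-2}$ in total at each point. So, as far as $f$ is concerned, the final model is dominated by $Z_j$. It remains to check that no cube lowers $\E f$.

The removed balls lie in $B_{C_0r}(x)$ and are independent of $Z^-$. Hence the removal costs at most
\[
Cr^d\nu((r,\infty))\;\E g(x,C_0r;Z^-).
\]
The sprinkling gains at least $p_j\,\E g(x,C_0r;Z^-)$, with $p_j$ as follows. In cases (a) and (b), the Poisson density of $Z^-$ dominates that of $Z'_j$. Apply Lemma~\ref{bridge} and Lemma~\ref{glue}, where $A_1,A_2$ are the source and the target, and $D$ is so large that $\K_i=\C_i$. This gives $p_j=j^{-C}$ in case (a), and $p_j=j^{-C}r^{-2(d-1)}$ in case (b). In case (c), covering a segment between $\C_1$ and $\C_2$ by small balls gives $p_j=j^{-Cr}$.

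In the three cases, $r^d\nu((r,\infty))$ is at most $Cr^{-\eps}$, $Cr^{-2(d-1)-\eps}$ and $Cr^d\exp(-r^{1+\eps})$, respectively. So the gain exceeds the cost for large $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{C}]
By Lemma~\ref{trunc}, there is $L\ge r_1$ such that the model
\[
Z[a_{b,w},(h_w+4\delta+\sigma)\one\{\rho\le L\}],\qquad0\le\sigma\le\delta,
\]
crosses for $\sigma=0$. We show that it percolates for $\sigma=\delta$.

Include the Poisson balls in the cube variables $\omega_z$, $z\in\Z^d$. Choose an integer $m$ such that changing $\omega_z$ affects only balls contained in $B_m(z)$. Let $\theta_n(\sigma)=\E f_{m,n}$ for $n\ge2m$, and $\theta_n=1$ for $n<2m$.

The OSSS inequality \cite{OSSS} applies to functions of finitely many independent variables. It states that $\operatorname{Var}f\le\sum_z\delta_z\operatorname{Inf}_z$, where $\delta_z$ is the probability that an algorithm determining $f$ reveals $\omega_z$, and $\operatorname{Inf}_z$ is the probability that resampling $\omega_z$ changes $f$. Use the algorithm that explores the clusters meeting $\partial B_k$, with $k$ uniform in $\{m,\dots,n\}$. It reveals $\omega_z$ only if $B_m(z)$ is connected to $\partial B_k$, so $\delta_z\le Cn^{-1}\sum_{i<n}\theta_i$. Moreover $\operatorname{Inf}_z\le2\E g(z,m)$, and Lemma~\ref{two}(1) gives $\sum_z\operatorname{Inf}_z\le C\theta_n'$. Finally $1-\theta_n\ge c$ for $n\ge2m$, and $\theta_{2m}\ge c$. Hence, for a suitable $C$, the functions $\varphi_n=C\theta_{n+2m}$ satisfy
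\[
\varphi_n'\ge\frac{n}{\sum_{i<n}\varphi_i}\,\varphi_n.
\]
By \cite[Lemma 3.1]{DRT19}, a bounded convergent sequence of increasing differentiable functions with this property has a threshold $\sigma_*\in[0,\delta]$: the values $\varphi_n(\sigma)$ decay exponentially for $\sigma<\sigma_*$, and $\lim_n\varphi_n(\sigma)\ge\sigma-\sigma_*$ for $\sigma>\sigma_*$. Crossing at $\sigma=0$ and a union bound give $\theta_n(0)\ge cn^{-d}$. So $\sigma_*=0$, and the model percolates for $\sigma=\delta$.
\end{proof}

\subsection{Proofs for the examples}\label{sec-exproof}

\begin{proof}[Proof for Examples~\ref{ex1} and~\ref{ex2}]
In Example~\ref{ex1}, let $R_x$ be a large constant. In Example~\ref{ex2}, let $R_x=C(1+Y(B_b(x)))$, with $b$ large and $C\ge b$. Properties (1)--(3) of Definition~\ref{reg} are then immediate.

If $\la_1<\la_2$ in Example~\ref{ex1}, then (F) follows by deleting all points of $Y$ in a large ball. In the other cases, $\La$ increases with $Y$. There are finitely many disjoint bounded sets $A_i$ of marked points, of intensities $\mu_i>0$, such that the density of $\La$ is bounded below on $B_1$ once all $A_i$ are occupied. Add an independent point to each empty $A_i$, sampled from the normalized intensity. This adds bounded mass to $\La$. The new law of $Y$ has density at most $\prod_i(1+1/\mu_i)$ with respect to the old one, which gives (F).
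\end{proof}

\begin{proof}[Proof for Example~\ref{ex3}]
Fix a large $r_*$. Let $R_x$ be the least integer $r\ge r_*$ such that $Y(B_r(x))\le r^3$ and every open disc of radius $r/100$ inside $B_r(x)$ contains a point of $Y$. This definition is covariant under rigid motions, and $\P(\sup_{x\in B_1}R_x>r)\le Ce^{-cr^2}$.

Let $r=R_x$. A Voronoi cell meeting $B_1(x)$ lies within distance $r/100$ of its nucleus, by convexity. A Delaunay triangle meeting $B_1(x)$ has circumradius less than $r/100$, since its circumdisc is empty. In both cases, the cells meeting $B_1(x)$ lie in $B_r(x)$ and are determined by $Y\cap B_r(x)$. This gives (1) and (S). The edges meeting $B_1(x)$ are indexed by pairs of points of $Y\cap B_r(x)$. So there are at most $r^6$ of them, and (2) holds with $p=7$.
\end{proof}

\end{document}
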